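\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Mod}{\mathbf{Mod}_{\mathfrak{C}}}
\newcommand{\Hom}{\mathrm{Hom}}
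\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\ev}{\mathrm{ev}}

\title{A Short Proof of Ostrik's Theorem\\ for Fusion 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D\'ecoppet proved that the finite semisimple module 2-categories over a multifusion 2-category are 2-categories of modules over rigid algebras. We give a short proof of this theorem. The algebra and the comparison 2-functor come from one lifting property, the equivalence from the representability theorem that already supplies internal Homs, and rigidity from a comparison of two mates.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Ostrik's theorem \cite{O} describes the finite semisimple module categories over a multifusion category in terms of algebras. Douglas and Reutter \cite{DR} introduced multifusion 2-categories, and D\'ecoppet \cite{D4} extended Ostrik's theorem to them. His theorem underlies the Morita theory of fusion 2-categories \cite{D8}, and the algebras it produces were later shown to be separable \cite{D9}. The purpose of this article is to give a simpler proof of it. Except in the final remark, the base field is algebraically closed of characteristic zero.

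\subsection*{Module 1-Categories}
\addcontentsline{toc}{subsection}{Module 1-Categories}

Let $M$ be a generator of a finite semisimple module category over a multifusion category $\mathcal{C}$. The classical argument makes $A=\uEnd(M)$ into an algebra, and then shows that $\uHom(M,-)$ is an equivalence onto the category of right $A$-modules. Each step has a variant that categorifies well. Firstly, $A$ is a terminal object in the monoidal category of pairs $(C,\,C\otimes M\to M)$, so it is an algebra without any calculation. Secondly, an $A$-module defines a presheaf on the free modules, so one can try to recover it by representing this presheaf. No coequalizers are then required.

\subsection*{Module 2-Categories}
\addcontentsline{toc}{subsection}{Module 2-Categories}

The following is the main theorem of \cite{D4} (theorem 5.3.4 there, together with the rigidity supplied by theorem 5.2.7).

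\begin{namedthm*}{Theorem \ref{thm:main}}
Let $\fC$ be a multifusion 2-category and $\fM$ a finite semisimple left $\fC$-module 2-category. Then $\fM$ has a $\fC$-generator. For every $\fC$-generator $M$, the algebra $A=\uEnd(M)$ is rigid, and $\uHom(M,-):\fM\to\Mod(A)$ is an equivalence of left $\fC$-module 2-categories.
\end{namedthm*}

The proof in \cite{D4} has four stages. It enriches $\fM$ over $\fC$, writing down the coherence 2-isomorphisms and checking their axioms with the swallowtail equations in an appendix of string diagrams. It proves rigidity by constructing a 2-functor from module 2-functors to bimodules. It deduces that $\Mod(A)$ is finite semisimple, by passing to bimodule categories over a multifusion category and using results of \cite{D1} and \cite{JFR}. Finally, it compares two Cauchy completions.

We use none of these stages. Instead of the enrichment, we consider the 2-category of 1-morphisms $P\Diamond M\to N$. A 2-morphism whose target is a universal such 1-morphism is determined by its image in $\fM$. Every coherence 2-isomorphism we need is the unique lift of an identity, so all the axioms hold at once. Next, for a right $A$-module $P$, we show that the presheaf $\Hom_A(\uHom(M,-),P)$ on $\fM$ takes finite semisimple values. It is therefore representable, and the equivalence follows in a few lines. The finite semisimplicity of $\Mod(A)$ is thus a consequence rather than an ingredient. Rigidity comes from the following criterion, valid in any monoidal 2-category.

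\begin{namedthm*}{Proposition \ref{prop:rigid}}
An algebra $A$ is rigid if its multiplication has both a left and a right adjoint as a right $A$-module 1-morphism.
\end{namedthm*}

Beyond formal 2-category theory, we use two facts about finite semisimple 2-categories from \cite{DR}: objects decompose into simple objects, and finite semisimple presheaves are representable. Neither involves a monoidal structure. The second is a substantial result, but it is also what \cite{D4} uses in order to define $\uHom$. We rely on \cite{D4} only for definitions.

\subsection*{Related Work}
\addcontentsline{toc}{subsection}{Related Work}

Treating an endomorphism algebra as a terminal object is a known device, used systematically in \cite[section 4.7.1]{Lur}. See also \cite[section 2.1]{DKR} for internal Homs in module categories. The description of modules as presheaves on free modules goes back to Linton \cite{Lin}. Lemma \ref{lem:mates} is Kelly's doctrinal adjunction \cite{Kel}, and part 1 of lemma \ref{lem:generator} is the argument of \cite[theorem 1.4.9]{DR}. The strictification, the use of duals in lemma \ref{lem:universal}, and the idea of treating free modules first all follow \cite{D4}.

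That rigidity gives adjoints for module 1-morphisms is proved in \cite{D7}, which also characterizes rigidity through adjoints of \emph{bimodule} 1-morphisms; see also \cite[section 2.2]{Ste}. Proposition \ref{prop:rigid} is a converse involving only one-sided modules. The only earlier proof of theorem \ref{thm:main} that we know is that of \cite{D4}. A theory of finite tensor 2-categories has recently appeared in \cite{DSZ}; we have not been able to consult its full text, and make no comparison with it.

\subsection*{Outline}
\addcontentsline{toc}{subsection}{Outline}

Section \ref{sec:prelim} fixes conventions and records three properties of generators. Section \ref{sec:algebras} recalls algebras and modules and proves the rigidity criterion. In section \ref{sec:internal}, we construct the algebra and the comparison 2-functor. The main theorem is proved in section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

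\subsection{Conventions}

As in \cite{D4}, 2-categories, 2-functors and 2-natural transformations are weak unless they are called strict. We write $\circ$ for composition of 1-morphisms and whiskering, and $\cdot$ for vertical composition. Monoidal products and actions are denoted by juxtaposition, which binds more tightly than $\circ$. The right and left adjoints of a 1-morphism $f$ are $f^*$ and ${}^*f$.

\begin{Definition}
A \emph{strict cubical} monoidal 2-category $\fC$, or Gray monoid \cite{DS}, is a strict 2-category with an object $I$, strict 2-functors $C(-)$ and $(-)N$ that agree on objects, and invertible interchangers
$$\Sigma_{f,g}:C'g\circ fN\Rightarrow fN'\circ Cg\qquad(f:C\to C',\ g:N\to N'),$$
subject to the following axioms.
\begin{itemize}
\item[(G1)] $\Sigma_{f,g}$ is natural in $f$ and $g$, is an identity if $f$ or $g$ is, and
\begin{align*}
\Sigma_{f'\circ f,g}&=(f'N'\circ\Sigma_{f,g})\cdot(\Sigma_{f',g}\circ fN),\\
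\Sigma_{f,g'\circ g}&=(\Sigma_{f,g'}\circ Cg)\cdot(C'g'\circ\Sigma_{f,g}).
\end{align*}
\item[(G2)] The product is strictly associative with strict unit $I$, and $\Sigma_{Bf,g}=B\Sigma_{f,g}$, $\Sigma_{fB,g}=\Sigma_{f,Bg}$, $\Sigma_{f,hN}=\Sigma_{f,h}N$.
\end{itemize}
Strict cubical left, right and bimodule 2-categories are defined by the same data and axioms, with the appropriate variable taken in the module.
\end{Definition}

A monoidal 2-category $\fC$ and a left module 2-category $\fM$ form a tricategory with two objects, whose Hom-2-categories are $\fC$, $\fM$, a point, and the empty 2-category. Every tricategory is triequivalent to a Gray-category \cite{Gur}, and linear structures transport along equivalences. We may and do assume, therefore, that $\fC$ and $\fM$ are strict cubical.

A \emph{left $\fC$-module 2-functor} is a 2-functor $F$ with an adjoint 2-natural equivalence $\chi_{C,N}:CF(N)\to F(CN)$ and two invertible modifications, which express compatibility with the product and the unit. These data satisfy three equations between 2-morphisms \cite[definition 2.1.7]{D4}, whose form will not matter. We call $F$ an \emph{equivalence} if its underlying 2-functor is one.

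\subsection{Finite Semisimple 2-Categories}

A linear 2-category $\fN$ is \emph{finite semisimple} if its Hom-categories are finite semisimple, its 1-morphisms have left and right adjoints, it has direct sums and splittings of separable monads, and it has finitely many simple objects up to equivalence. An object $N$ is simple if $1_N$ is. Let $\mathbf{2Vect}$ be the 2-category of finite semisimple categories. We use the following results of \cite[section 1.4]{DR}; see also \cite[section 1.1 and theorem 3.2.1]{D5}.
\begin{itemize}
\item[(S1)] Every object of $\fN$ is a finite direct sum of simple objects.
\item[(S2)] Every linear 2-functor $F:\fN^{1op}\to\mathbf{2Vect}$ is representable. That is, there are an object $N$ and $x\in F(N)$ such that $\Hom_{\fN}(L,N)\to F(L)$, $g\mapsto F(g)(x)$, is an equivalence for all $L$.
\end{itemize}

A \emph{multifusion 2-category} is a finite semisimple linear monoidal 2-category whose objects have left and right duals. Outside of section \ref{sec:algebras}, $\fC$ is a multifusion 2-category and $\fM$ is a finite semisimple left $\fC$-module 2-category with bilinear action.

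\begin{Definition}
An object $M$ of $\fM$ is a \emph{$\fC$-generator} if every non-zero object of $\fM$ receives a non-zero 1-morphism from $CM$ for some $C$ in $\fC$.
\end{Definition}

\begin{Lemma}\label{lem:generator}
Let $M$ be a $\fC$-generator.
\begin{enumerate}
\item For every $N$, there are $C$ and 1-morphisms $p:CM\to N$, $q:N\to CM$ such that $1_N$ is a retract of $p\circ q$.
\item If $g:N\to N'$ induces an equivalence $\Hom_{\fM}(CM,N)\to\Hom_{\fM}(CM,N')$ for every $C$, then $g$ is an equivalence.
\item Let $F$ be a linear 2-functor from $\fM^{1op}$ to additive, idempotent complete linear categories. If every $F(CM)$ is finite semisimple, then so is every $F(N)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. If $N$ is simple, take $p$ non-zero and $q=p^*$. The counit $p\circ q\Rightarrow 1_N$ is non-zero by the triangle identity, so it has a section. In general, use (S1) and take direct sums.

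2. The functor $g^*\circ-$ is right adjoint to the equivalence $g\circ-$. Hence the unit $\eta$ of $g\dashv g^*$ becomes invertible when whiskered with any $p:CM\to N$. By part 1, $\eta$ is a retract of some $\eta\circ p\circ q$, so it is invertible. The same argument for $N'$ applies to the counit.

3. Put $u=F(p)$ and $v=F(q)$. Part 1 gives natural transformations $s:\mathrm{Id}\Rightarrow vu$ and $r:vu\Rightarrow\mathrm{Id}$ with $rs=1$. Thus $u$ is faithful, and $F(N)$ has finite dimensional Hom-spaces. Let $Z$ be the image under $v$ of the sum of the simple objects of $F(CM)$. Any $x\in F(N)$ is a retract of $vu(x)$, hence of a finite sum of copies of $Z$. So $F(N)$ is equivalent to the category of finitely generated projective $\mathrm{End}(Z)$-modules.

It remains to see that $\mathrm{End}(Z)$ has zero radical. Let $\alpha$ lie in the radical. As $F(CM)$ is semisimple, there is $\beta$ with $u(\alpha)\,\beta\,u(\alpha)=u(\alpha)$. For $\alpha'=r\,v(\beta)\,s$, naturality gives
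$$\alpha\alpha'\alpha=r\;v\big(u(\alpha)\,\beta\,u(\alpha)\big)\;s=r\;vu(\alpha)\;s=\alpha.$$
Since $1-\alpha\alpha'$ is invertible, $\alpha=0$.
\end{proof}

\section{Algebras and Modules}\label{sec:algebras}

In this section, $\fC$ is any strict cubical monoidal 2-category.

\subsection{Definitions}

An \emph{algebra} is an object $A$ with 1-morphisms $m:AA\to A$, $i:I\to A$ and 2-isomorphisms
$$\mu:m\circ Am\Rightarrow m\circ mA,\qquad \lambda:1_A\Rightarrow m\circ iA,\qquad \rho:m\circ Ai\Rightarrow 1_A,$$
such that $(A,m,\mu,\rho)$ satisfies the two axioms below. A \emph{right $A$-module} is an object $P$ with $n:PA\to P$ and 2-isomorphisms $\nu:n\circ Pm\Rightarrow n\circ nA$ and $\rho:n\circ Pi\Rightarrow 1_P$ such that
\begin{gather*}
(\nu\circ nAA)\cdot(n\circ\Sigma_{n,m}^{-1})\cdot(\nu\circ PAm)=(n\circ\nu A)\cdot(\nu\circ PmA)\cdot(n\circ P\mu),\\
(n\circ\rho A)\cdot(\nu\circ PiA)\cdot(n\circ P\lambda)=1_n.
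\end{gather*}
A \emph{module 1-morphism} is $f:P\to P'$ with a 2-isomorphism $\psi:n'\circ fA\Rightarrow f\circ n$ such that
\begin{equation}\label{eq:morphism}
\begin{gathered}
(f\circ\nu)\cdot(\psi\circ Pm)\cdot(n'\circ\Sigma_{f,m})=(\psi\circ nA)\cdot(n'\circ\psi A)\cdot(\nu'\circ fAA),\\
(f\circ\rho)\cdot(\psi\circ Pi)\cdot(n'\circ\Sigma_{f,i})=\rho'\circ f.
\end{gathered}
\end{equation}
A \emph{module 2-morphism} $(f,\psi)\Rightarrow(\tilde f,\tilde\psi)$ is a 2-morphism $\alpha:f\Rightarrow\tilde f$ such that
\begin{equation}\label{eq:2morphism}
(\alpha\circ n)\cdot\psi=\tilde\psi\cdot(n'\circ\alpha A).
\end{equation}
These definitions also make sense for $P$ in a strict cubical right $\fC$-module 2-category. Left modules are defined symmetrically. A bimodule has in addition an associator between its two actions, and a bimodule 1-morphism satisfies one more equation, of the same shape as \eqref{eq:morphism}, for this associator \cite{D7}.

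Right $A$-modules form a strict 2-category $\Mod(A)$, with Hom-categories $\Hom_A$ and composition given by pasting the squares $\psi$. It is a strict cubical left $\fC$-module 2-category: an object $C$ acts by applying $C(-)$ to all the data, $j:C\to C'$ acts on $P$ as $(jP,\Sigma_{j,n})$, and the interchangers are those of $\fC$. The free--forgetful adjunction of the pseudomonad $(-)A$ \cite{Lack} is the equivalence
\begin{equation}\label{eq:free}
\Hom_A(CA,P)\xrightarrow{\ \simeq\ }\Hom_{\fC}(C,P),\qquad f\mapsto f\circ Ci.
\end{equation}

\begin{Remark}\label{rem:complete}
If $\fC$ is multifusion, then $\Hom_A(P,P')$ is additive and idempotent complete. Direct sums are formed in $\fC$. Given an idempotent on $(f,\psi)$, let $\sigma:f_0\Rightarrow f$ be the inclusion of its image in $\fC$. By \eqref{eq:2morphism}, $\psi$ restricts to a 2-isomorphism $\psi_0$ for $f_0$. The equations \eqref{eq:morphism} for $\psi_0$ hold after composing with the split monomorphism given by whiskering $\sigma$, so they hold.
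\end{Remark}

\subsection{Rigid Algebras}

An algebra $A$ is \emph{rigid} if $m$ has a right adjoint as an $(A,A)$-bimodule 1-morphism \cite{JFR}. We use the calculus of mates \cite{KS}. For a module 1-morphism $(f,\psi):P\to P'$ such that the relevant adjoint of $f$ exists in $\fC$, let
$$\psi^R:n\circ f^*A\Rightarrow f^*\circ n',\qquad \psi^L:{}^*f\circ n'\Rightarrow n\circ({}^*f)A$$
be the mates of $\psi^{-1}$ and of $\psi$ respectively.

\begin{Lemma}\label{lem:mates}
If $(f,\psi)$ has a right, respectively left, adjoint in $\Mod(A)$, then $\psi^R$, respectively $\psi^L$, is invertible. Conversely, if $\psi^R$ is invertible, then $(f^*,\psi^R)$ is right adjoint to $(f,\psi)$, with the same unit and counit. Likewise, a bimodule 1-morphism $f$ has a right adjoint if $f^*$ exists in $\fC$ and the mates for both actions are invertible.
\end{Lemma}

\begin{proof}
Let $\phi$ be a candidate module structure on $f^*$. After transposition, equation \eqref{eq:2morphism} for the unit, or for the counit, reads $\phi=\psi^R$. For ${}^*f$, it reads $\phi^{-1}=\psi^L$. It therefore only remains to check that invertible mates satisfy the axioms of a (bi)module 1-morphism.

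Each axiom has the form $(f\circ\beta)\cdot\Psi_1=\Psi_2\cdot(\beta'\circ\hat f)$. Here $\beta,\beta'$ are structure 2-isomorphisms of $P,P'$, the 1-morphism $\hat f$ is $f$ multiplied by copies of $A$, and $\Psi_1,\Psi_2$ are pastings of interchangers and structure squares of $f$. Rewrite it as $\Psi_2^{-1}\cdot(f\circ\beta)=(\beta'\circ\hat f)\cdot\Psi_1^{-1}$ and take mates. This operation respects pasting and commutes with $A(-)$ and $(-)A$. By (G1), it turns the inverse interchangers of $f$ into the interchangers of $f^*$. The result is $\Psi_2^R\cdot(\beta\circ\hat f^*)=(f^*\circ\beta')\cdot\Psi_1^R$, which is the same axiom for $f^*$.
\end{proof}

In particular, a module 1-morphism that is an equivalence in $\fC$ is an equivalence in $\Mod(A)$, since its mate with respect to an adjoint equivalence is invertible.

\begin{Proposition}\label{prop:rigid}
An algebra $A$ is rigid if its multiplication has both a left and a right adjoint as a right $A$-module 1-morphism.
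\end{Proposition}

\begin{proof}
The right module structure of $m:AA\to A$ is $\psi=\mu^{-1}:m\circ mA\Rightarrow m\circ Am$, and its left module structure is $\mu$. By lemma \ref{lem:mates}, $\psi^R$ and $\psi^L$ are invertible, and it suffices to show that the mate $\varphi$ for the left action is invertible. Now
$$\psi^L:{}^*m\circ m\Rightarrow Am\circ({}^*m)A\qquad\text{and}\qquad\varphi:mA\circ Am^*\Rightarrow m^*\circ m$$
both come from the square $\mu^{-1}$. For $\psi^L$ one transposes a pair of opposite edges, and for $\varphi$ one transposes the other pair. There are composite adjunctions
$${}^*m\circ m\ \dashv\ m^*\circ m,\qquad Am\circ({}^*m)A\ \dashv\ mA\circ Am^*.$$
The 2-morphism between right adjoints induced by $\psi^L$ is obtained by transposing all four of its edges. Two of these transpositions return $\psi^L$ to $\mu^{-1}$, and the other two produce $\varphi$. Thus $\varphi$ is induced by an isomorphism of left adjoints, and so is invertible.
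\end{proof}

\section{Internal Homs}\label{sec:internal}

In this section, $M$ is an arbitrary object of $\fM$.

\subsection{Universal Objects}

Let $\fX$ be the following strict linear 2-category. An object is a triple $X=(P,e,N)$ with $P$ in $\fC$, $N$ in $\fM$ and $e:PM\to N$. A 1-morphism $x=(f,\theta,g):X\to X'$ consists of $f:P\to P'$, $g:N\to N'$ and a 2-isomorphism $\theta:e'\circ fM\Rightarrow g\circ e$. Composition is by pasting. A 2-morphism $(f,\theta,g)\Rightarrow(\tilde f,\tilde\theta,\tilde g)$ is a pair $\alpha:f\Rightarrow\tilde f$, $\beta:g\Rightarrow\tilde g$ with
\begin{equation}\label{eq:comma}
(\beta\circ e)\cdot\theta=\tilde\theta\cdot(e'\circ\alpha M).
\end{equation}
Write $U:\fX\to\fC$ and $V:\fX\to\fM$ for the projections. We say that a cell lies \emph{over} its image under $V$. Let $\fE\subseteq\fX$ consist of the cells lying over $M$, over $1_M$, and over the identity of $1_M$.

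For $j:C\to C'$ in $\fC$, and $y=(h,\kappa,1_M)$ from $E=(D,d,M)$ to $E'=(D',d',M)$ in $\fE$, put
\begin{align*}
CX&=(CP,Ce,CN), & XE&=(PD,\ e\circ Pd,\ N),\\
Cx&=(Cf,C\theta,Cg), & xE&=(fD,\ (\theta\circ Pd)\cdot(e'\circ\Sigma_{f,d}),\ g),\\
jX&=(jP,\Sigma_{j,e},jN), & Xy&=(Ph,\ e\circ P\kappa,\ 1_N),\\
\Sigma_{j,x}&=(\Sigma_{j,f},\Sigma_{j,g}), & \Sigma_{x,y}&=(\Sigma_{f,h},1_g).
\end{align*}
On 2-morphisms the products are taken componentwise, with $\fE$ acting trivially on the component in $\fM$.

\begin{Lemma}\label{lem:comma}
These formulas make $\fE$ a strict cubical monoidal 2-category with unit $\mathbf I=(I,1_M,M)$, and $\fX$ a strict cubical $(\fC,\fE)$-bimodule 2-category. The projection $U$ strictly preserves all products. The projection $V$ strictly preserves the left action, and takes the right action to the trivial one.
\end{Lemma}

\begin{proof}
The claims about $U$ and $V$ are visible in the formulas. Equations between 2-morphisms of $\fX$ can be tested under $U$ and $V$, so the axioms of that kind are inherited. Three points remain.

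Firstly, the products are strict 2-functors in each variable. This is clear for $Cx$ and $Xy$. For $jX$ and $xE$, the first formula of (G1) gives compatibility with composition, and naturality of $\Sigma$ gives \eqref{eq:comma} for the images of 2-morphisms.

Secondly, the products are associative and unital on objects and 1-morphisms. The identities $(xE)E'=x(EE')$ and $(jX)E=j(XE)$ follow from (G2) and the second formula of (G1), applied to $\Sigma_{f,d\circ Dd'}$ and $\Sigma_{j,e\circ Pd}$. The other associativity identities follow from (G2) alone, and unitality from $\Sigma_{f,1}=1$.

Thirdly, $\Sigma_{j,x}$ and $\Sigma_{x,y}$ satisfy \eqref{eq:comma}. On collecting interchangers with (G1), the two conditions reduce to
\begin{align*}
\Sigma_{j,g\circ e}\cdot(C'\theta\circ jPM)&=(jN'\circ C\theta)\cdot\Sigma_{j,e'\circ fM},\\
\Sigma_{f,d}\cdot(P'\kappa\circ fDM)&=(fM\circ P\kappa)\cdot\Sigma_{f,d'\circ hM}.
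\end{align*}
These express the naturality of $\Sigma$ with respect to $\theta$ and $\kappa$.
\end{proof}

\begin{Definition}
An object $(P,e,N)$ of $\fX$ is \emph{universal} if
\begin{equation}\label{eq:universal}
\Hom_{\fC}(B,P)\to\Hom_{\fM}(BM,N),\qquad f\mapsto e\circ fM,
\end{equation}
is an equivalence for every $B$. We then write $P=\uHom(M,N)$, and $P=\uEnd(M)$ if $N=M$.
\end{Definition}

\begin{Lemma}\label{lem:universal}
There is a universal object over every object of $\fM$. If $Y$ is universal, then:
\begin{enumerate}
\item $CY$ is universal for every $C$ in $\fC$;
\item for every $X$, the functor $V:\Hom_{\fX}(X,Y)\to\Hom_{\fM}(V(X),V(Y))$ is surjective on objects and fully faithful.
\end{enumerate}
\end{Lemma}

\begin{proof}
Existence is (S2) for the presheaf $\Hom_{\fM}((-)M,N)$ on $\fC$.

1. Let $C^\vee$ be a dual of $C$, with evaluation $a:C^\vee C\to I$ and coevaluation $b:I\to CC^\vee$. In both $\fC$ and $\fM$, the functor
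$$\Hom(L,CL')\to\Hom(C^\vee L,L'),\qquad g\mapsto aL'\circ C^\vee g,$$
is an equivalence: by the interchangers and the snake isomorphisms, $h\mapsto Ch\circ bL$ is a pseudo-inverse. For $Y=(P,e,N)$ and $f:B\to CP$, the interchanger $\Sigma_{a,e}$ gives a natural isomorphism
$$e\circ(aP\circ C^\vee f)M\ \cong\ aN\circ C^\vee(Ce\circ fM).$$
So these equivalences identify \eqref{eq:universal} for $CY$ at $B$ with \eqref{eq:universal} for $Y$ at $C^\vee B$.

2. Write $X=(P,e,N)$ and $Y=(P',e',N')$. Given $g:N\to N'$, essential surjectivity of \eqref{eq:universal} provides $f$ and $\theta:e'\circ fM\cong g\circ e$. Given $\beta$, full faithfulness of \eqref{eq:universal} provides exactly one $\alpha$ solving \eqref{eq:comma}.
\end{proof}

Part 2 has two consequences for parallel 1-morphisms of $\fX$ with universal target.
\begin{itemize}
\item[(L1)] If they lie over the same 1-morphism of $\fM$, there is exactly one 2-morphism between them lying over the identity. It is invertible, and we call it \emph{canonical}.
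\item[(L2)] An equation between 2-morphisms from one to the other holds as soon as it holds after applying $V$.
\end{itemize}

\subsection{The Comparison 2-Functor}

\begin{Proposition}\label{prop:comparison}
The object $A=\uEnd(M)$ is an algebra under composition, and $N\mapsto\uHom(M,N)$ defines a linear left $\fC$-module 2-functor $K:\fM\to\Mod(A)$. For all $C$ and $N$, we have $K(CM)\simeq CA$, and
$$K:\Hom_{\fM}(CM,N)\to\Hom_A(K(CM),K(N))$$
is an equivalence.
\end{Proposition}

\begin{proof}
\emph{The algebra.} Let $\bA=(A,\ev,M)$ be universal. By lemma \ref{lem:universal}, we can choose $\mathbf m:\bA\bA\to\bA$ and $\mathbf i:\mathbf I\to\bA$ over $1_M$. Take the associator and the unitors to be canonical. Both sides of each algebra axiom lie over an identity, so $\bA$ is an algebra in $\fE$ by (L2). Applying $U$ makes $A$ an algebra in $\fC$. Its multiplication corresponds to $\ev\circ A\ev$ under \eqref{eq:universal}; that is, it is composition.

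\emph{The modules.} Let $\fY$ be the 2-category whose objects are pairs $(Y,\mathbf n)$, with $Y$ universal and $\mathbf n:Y\bA\to Y$ lying over an identity, and whose Hom-categories are those of $\fX$. By lemma \ref{lem:universal}, $\fC$ acts on $\fY$ by $C(Y,\mathbf n)=(CY,C\mathbf n)$. By the same lemma, $V:\fY\to\fM$ is surjective on objects, and on Hom-categories it is surjective on objects and fully faithful.

Equip each $(Y,\mathbf n)$ with the canonical $\nu$ and $\rho$, and each 1-morphism $x$ of $\fY$ with the canonical $\psi:\mathbf n'\circ x\bA\Rightarrow x\circ\mathbf n$. Both sides of the module axioms and of \eqref{eq:morphism} lie over identities. For a 2-morphism $(\alpha,\beta)$, both sides of \eqref{eq:2morphism} lie over $\beta$. By (L2), we have obtained right $\bA$-modules, module 1-morphisms and module 2-morphisms. Applying $U$ gives
$$\Phi:\fY\to\Mod(A).$$
Identities and pastings of canonical squares are canonical, so $\Phi$ is a strict 2-functor. Moreover, $C\nu$, $C\rho$, $C\psi$ and $\Sigma_{j,\mathbf n}$ lie over identities, so they too are canonical. Hence $\Phi$ strictly preserves the action of $\fC$.

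\emph{The 2-functor.} For every object $N$ and 1-morphism $g$ of $\fM$, choose lifts $S(N)$ and $S(g)$ in $\fY$, with $S(M)=(\bA,\mathbf m)$. On 2-morphisms, let $S$ be the unique lift. Choose also $\chi_{C,N}:CS(N)\to S(CN)$, and a 1-morphism in the opposite direction, over $1_{CN}$. The remaining data of a module 2-functor are 2-isomorphisms: the compositors and unitors of $S$, the naturality squares, unit and counit for $\chi$, and the two modifications. Take all of them to be canonical. Then $V$ sends each axiom to the corresponding axiom for the identity module 2-functor of $\fM$. By (L2), $S:\fM\to\fY$ is a module 2-functor. It is linear and an equivalence on Hom-categories, because $VS=\mathrm{Id}$.

Set $K=\Phi S$. Then $K(M)$ is the regular module $A$, and $\Phi(\chi_{C,M})$ is an equivalence $CA\simeq K(CM)$.

\emph{Free modules.} Let $Y=(P,e,N)$ underlie $S(N)$, and consider
$$\Hom_{\fX}(C\bA,Y)\xrightarrow{\ \Phi\ }\Hom_A(CA,P)\xrightarrow{\eqref{eq:free}}\Hom_{\fC}(C,P)\xrightarrow{\eqref{eq:universal}}\Hom_{\fM}(CM,N).$$
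Using $\theta$ and the 2-isomorphism $\ev\circ iM\cong 1_M$ contained in $\mathbf i$, we see that the composite sends $(f,\theta,g)$ to
$$e\circ fM\circ CiM\ \cong\ g\circ C(\ev\circ iM)\ \cong\ g.$$
These isomorphisms are natural by \eqref{eq:comma}, so the composite is isomorphic to the equivalence $V$. The last two arrows are equivalences, hence so is the first. Since $S(CM)\simeq CS(M)$, the claim about $K$ follows.
\end{proof}

\begin{Corollary}\label{cor:rigid}
For every object $M$ of $\fM$, the algebra $A=\uEnd(M)$ is rigid.
\end{Corollary}

\begin{proof}
By proposition \ref{prop:comparison}, under the equivalence $AA\simeq K(AM)$, the right module 1-morphism $m$ is isomorphic to $K(g)$ for some $g:AM\to M$. Now $g$ has both adjoints in $\fM$, and 2-functors preserve adjunctions. So proposition \ref{prop:rigid} applies.
\end{proof}

\section{Module 2-Categories as 2-Categories of Modules}\label{sec:main}

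\subsection{Main Theorem}

\begin{Theorem}\label{thm:main}
Let $\fC$ be a multifusion 2-category and $\fM$ a finite semisimple left $\fC$-module 2-category. Then $\fM$ has a $\fC$-generator. For every $\fC$-generator $M$, the algebra $A=\uEnd(M)$ is rigid, and $\uHom(M,-):\fM\to\Mod(A)$ is an equivalence of left $\fC$-module 2-categories.
\end{Theorem}

\begin{proof}
By (S1), the direct sum of representatives of the simple objects is a $\fC$-generator. Let $M$ be any $\fC$-generator. In view of proposition \ref{prop:comparison} and corollary \ref{cor:rigid}, we have only to show that the underlying 2-functor of $K$ is an equivalence.

Fix a right $A$-module $P$. The linear 2-functor $F=\Hom_A(K(-),P)$ takes additive, idempotent complete values by remark \ref{rem:complete}. Furthermore,
$$F(CM)\simeq\Hom_A(CA,P)\simeq\Hom_{\fC}(C,P)$$
is finite semisimple. By part 3 of lemma \ref{lem:generator}, $F$ takes values in $\mathbf{2Vect}$. So (S2) provides an object $N_P$ of $\fM$ and $c:K(N_P)\to P$ such that the composite
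\begin{equation}\label{eq:represent}
\Hom_{\fM}(L,N_P)\xrightarrow{\ K\ }\Hom_A(K(L),K(N_P))\xrightarrow{\ c\circ-\ }\Hom_A(K(L),P)
\end{equation}
is an equivalence for every $L$.

For $L=CM$, the first arrow is an equivalence by proposition \ref{prop:comparison}, hence so is the second. By \eqref{eq:free}, $c$ then induces an equivalence $\Hom_{\fC}(C,K(N_P))\to\Hom_{\fC}(C,P)$ for every $C$. Thus $c$ is an equivalence in $\fC$ by the Yoneda lemma, and in $\Mod(A)$ by lemma \ref{lem:mates}. This proves that $K$ is essentially surjective. It also shows that the first arrow of \eqref{eq:represent} is an equivalence for \emph{every} $L$.

It now suffices to show that every object $N$ of $\fM$ is equivalent to some $N_P$. Take $P=K(N)$. By \eqref{eq:represent} with $L=N$, there is $g:N\to N_P$ with $c\circ K(g)\cong 1_P$, so $K(g)$ is an equivalence. By proposition \ref{prop:comparison}, $g$ induces an equivalence $\Hom_{\fM}(CM,N)\to\Hom_{\fM}(CM,N_P)$ for every $C$. Hence $g$ is an equivalence by part 2 of lemma \ref{lem:generator}. Therefore $K$ is an equivalence on all Hom-categories.
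\end{proof}

\begin{Remark}
The hypotheses on the base field enter only through (S1) and (S2). Over a perfect field, both hold for locally separable compact semisimple 2-categories \cite[section 1.1 and theorem 3.2.1]{D5}. Such a 2-category has finitely many connected components, and the sum of one simple object from each is a generator. The proof above therefore also gives the version of the theorem in \cite[remark 5.3.10]{D4}, in which the field is perfect and both $\fC$ and $\fM$ are locally separable and compact semisimple.
\end{Remark}

\begin{thebibliography}{DKR13}

\bibitem[DKR13]{DKR}
A.~Davydov, L.~Kong, and I.~Runkel.
\newblock Functoriality of the center of an algebra.
\newblock arXiv:1307.5956.

\bibitem[D\'ec20]{D1}
T.~D. D\'ecoppet.
\newblock Multifusion categories and finite semisimple 2-categories.
\newblock arXiv:2012.15774.

\bibitem[D\'ec21a]{D4}
T.~D. D\'ecoppet.
\newblock Finite semisimple module 2-categories.
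\newblock arXiv:2107.11037.

\bibitem[D\'ec21b]{D5}
T.~D. D\'ecoppet.
\newblock Compact semisimple 2-categories.
\newblock arXiv:2111.09080.

\bibitem[D\'ec22a]{D7}
T.~D. D\'ecoppet.
\newblock Rigid and separable algebras in fusion 2-categories.
\newblock arXiv:2205.06453.

\bibitem[D\'ec22b]{D8}
T.~D. D\'ecoppet.
\newblock The Morita theory of fusion 2-categories.
\newblock arXiv:2208.08722.

\bibitem[D\'ec22c]{D9}
T.~D. D\'ecoppet.
\newblock Drinfeld centers and Morita equivalence classes of fusion 2-categories.
\newblock arXiv:2211.04917.

\bibitem[DR18]{DR}
C.~L. Douglas and D.~J. Reutter.
\newblock Fusion 2-categories and a state-sum invariant for 4-manifolds.
\newblock arXiv:1812.11933.

\bibitem[DS97]{DS}
B.~Day and R.~Street.
\newblock Monoidal bicategories and Hopf algebroids.
\newblock {\em Adv. Math.}, 129:99--157, 1997.

\bibitem[DSZ26]{DSZ}
T.~D. D\'ecoppet, M.~Stroi\'nski, and T.~Zorman.
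\newblock Finite tensor 2-categories.
\newblock arXiv:2610.37016.

\bibitem[Gur13]{Gur}
N.~Gurski.
\newblock {\em Coherence in Three-Dimensional Category Theory}.
\newblock Cambridge University Press, 2013.

\bibitem[JFR21]{JFR}
T.~Johnson-Freyd and D.~J. Reutter.
\newblock Minimal nondegenerate extensions.
\newblock arXiv:2105.15167.

\bibitem[Kel74]{Kel}
G.~M. Kelly.
\newblock Doctrinal adjunction.
\newblock In {\em Category Seminar}, Lecture Notes in Math. 420, pages 257--280. Springer, 1974.

\bibitem[KS74]{KS}
G.~M. Kelly and R.~Street.
\newblock Review of the elements of 2-categories.
\newblock In {\em Category Seminar}, Lecture Notes in Math. 420, pages 75--103. Springer, 1974.

\bibitem[Lac00]{Lack}
S.~Lack.
\newblock A coherent approach to pseudomonads.
\newblock {\em Adv. Math.}, 152:179--202, 2000.

\bibitem[Lin69]{Lin}
F.~E.~J. Linton.
\newblock An outline of functorial semantics.
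\newblock In {\em Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Math. 80, pages 7--52. Springer, 1969.

\bibitem[Lur17]{Lur}
J.~Lurie.
\newblock {\em Higher Algebra}, 2017.

\bibitem[Ost03]{O}
V.~Ostrik.
\newblock Module categories, weak Hopf algebras and modular invariants.
\newblock {\em Transform. Groups}, 8:177--206, 2003.

\bibitem[Ste23]{Ste}
G.~Stefanich.
\newblock Tannaka duality and 1-affineness.
\newblock arXiv:2311.04515.

\end{thebibliography}

\end{document}
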